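\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\title{Multiplicative Sidon sets with short gaps and a problem of S\'ark\"ozy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of positive integers is a {\it multiplicative Sidon set} if the products of its unordered pairs are all different. In 2001 S\'ark\"ozy asked how short the largest gap of such a set in $[1,n]$ can be. Van Doorn and Tang obtained gaps $O(n^{10/33+\varepsilon})$, and gaps $O(n^{1/4+\varepsilon})$ on the Lindel\"of hypothesis. We lower the first exponent from $10/33=0.303\ldots$ to $19/74=0.256\ldots$, and the second from $1/4$ to $1/5$.
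\end{abstract}

\section{Introduction and Statement of results}

A set $A$ of positive integers is a multiplicative Sidon set if $ab=cd$ with $a,b,c,d\in A$ forces $\{a,b\}=\{c,d\}$. The primes are the basic example. Erd\H os \cite{E38,E69} proved that the largest such set in $[1,n]$ has size
\begin{equation}\label{eq:erdos}
\pi(n)+\Theta\Big(\frac{n^{3/4}}{(\log n)^{3/2}}\Big).
\end{equation}
S\'ark\"ozy \cite[Problem 34]{S} asked how small the largest gap in such a set can be made. Let $g(n)$ be the infimum of the numbers $h$ for which some multiplicative Sidon set in $[1,n]$ meets every interval $[x,x+h]\subset[1,n]$. By \eqref{eq:erdos} we have $g(n)\ge(1+o(1))\log n$. The primes are expected to give $g(n)=n^{o(1)}$, but the Riemann hypothesis is only known to bound their gaps by $n^{1/2+o(1)}$.

Van Doorn, Monticone, and Tang \cite{DMT} answered a specific question of S\'ark\"ozy by showing that $g(n)\le\sqrt n$, and they also proved that $g(n)\ll n^{0.47}$. The best previous bounds are due to van Doorn and Tang \cite{DT}.

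\begin{thm}[van Doorn--Tang]\label{thm:old}
For every $\varepsilon>0$ we have $g(n)\ll_\varepsilon n^{10/33+\varepsilon}$. On the Lindel\"of hypothesis, $g(n)\ll_\varepsilon n^{1/4+\varepsilon}$.
\end{thm}

Here the Lindel\"of hypothesis is the assertion that $\zeta(\frac12+it)\ll_\varepsilon(1+|t|)^\varepsilon$ for every $\varepsilon>0$. We improve both parts of Theorem \ref{thm:old}.

\begin{thm}\label{thm:L}
On the Lindel\"of hypothesis, for every $\varepsilon>0$,
\[
g(n)\ll_\varepsilon n^{1/5+\varepsilon}.
\]
\end{thm}

\begin{thm}\label{thm:U}
Unconditionally, for every $\varepsilon>0$,
\[
g(n)\ll_\varepsilon n^{19/74+\varepsilon}.
\]
\end{thm}

The Lindel\"of hypothesis follows from the Riemann hypothesis, a proof of which has very recently been announced (see the discussion in \cite{P}). We make no use of that announcement. If it is granted, then Theorem \ref{thm:L} holds outright.

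Both theorems come from one construction. Fix $0<\varepsilon\le1/100$ and put $\delta=\varepsilon/3$. Let $H$ be an integer that is large in terms of $\varepsilon$, let $n\ge2H$, and put $N=n/H$. We work throughout in one of the following two cases.
\begin{itemize}
\item[] {\bf Case L:} the Lindel\"of hypothesis holds and $N\le H^{4-\varepsilon}$.
\item[] {\bf Case U:} $N\le H^{55/19-\varepsilon}$.
\end{itemize}
A {\it block} is the set of integers in $(kH,(k+1)H]$, where $k$ is an integer with $1\le k\le N-1$. Its {\it level} is the number $T\in\{1,2,4,\dots\}$ with $T\le k<2T$, and we assign the same level to its members. So there are at most $T$ blocks of level $T$, and they lie in $(TH,2TH]$.

Let $\cB$ be a family of blocks, of which $R_T$ have level $T$. We call $\cB$ {\it sparse} if, for every level $T$,
\begin{equation}\label{eq:sparse}
R_T\le H^{1-\delta}T^{1/2},\qquad\text{and in Case U also}\qquad R_T\le H^{45/19-\delta}.
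\end{equation}
We first show that every block outside some sparse family can be given a prime of its own.

\begin{prop}\label{prop:match}
There is a sparse family $\cB$, and there are distinct primes $p_I>\sqrt n$ for the blocks $I\notin\cB$, such that each $p_I$ divides a member of $I$ and divides no member of any block in $\cB$.
\end{prop}

The remaining blocks can then be dealt with wherever they happen to lie.

\begin{prop}\label{prop:sparse}
For any sparse family $\cB$, there is a multiplicative Sidon set consisting of one member of each block in $\cB$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:L} and \ref{thm:U} given Propositions \ref{prop:match} and \ref{prop:sparse}]
For large $n$, take $H=\lceil n^{1/(5-\varepsilon)}\rceil$ or $H=\lceil n^{1/(74/19-\varepsilon)}\rceil$, which places us in Case L or Case U, respectively. Let $\cB$ and the primes $p_I$ be as in Proposition \ref{prop:match}, and let $A_0$ be the set given by Proposition \ref{prop:sparse}. For each $I\notin\cB$ choose a multiple $a_I\in I$ of $p_I$, and put
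\[
A=A_0\cup\{a_I:I\notin\cB\}.
\]
No integer in $[1,n]$ has two prime factors above $\sqrt n$, so $a_I$ is the only multiple of $p_I$ in $A$. Hence if $a_I$ occurs on one side of a relation $ab=cd$ in $A$, it occurs on the other side too, and the relation is trivial. Relations within $A_0$ are also trivial, so $A$ is a multiplicative Sidon set. Every interval $[x,x+2H]\subset[1,n]$ contains a block, and therefore $g(n)\le2H$. Both theorems follow, as $\varepsilon$ may be taken arbitrarily small.
\end{proof}

Several ingredients come from earlier work. Hall's theorem was used in \cite{DMT} to assign distinct large primes to intervals. The plan of treating most blocks by primes and the rest by the Lov\'asz local lemma is from \cite{DT}, where any family of at most $H^{2-\varepsilon}$ blocks is handled. The interpretation of $ab=cd$ as a four-cycle of factors goes back to Erd\H os \cite{E38}.

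Our main new step is to delete a few integers from each block so that no divisor is shared by too many of those that remain. In Case L this lets the local lemma handle nearly $H^3$ blocks. The second new step is to let the failure of Hall's condition define the exceptional family. Both steps reduce to mean values of $\zeta(s)$ times a Dirichlet polynomial, and we need nothing about the primes beyond the prime number theorem.

We do not determine the order of $g(n)$, and the expected bound $n^{o(1)}$ remains open. Such a bound would have strong arithmetic consequences. Indeed, take a multiplicative Sidon set in $[1,n]$, keep its members with no prime factor above $n^{3/4}$, and adjoin the primes in $(n^{3/4},n]$. The result is again a multiplicative Sidon set, so by \eqref{eq:erdos} only $O(n^{3/4})$ members were kept. Thus if $g(n)<H-1$, all but $O(n^{3/4})$ blocks contain an integer with a prime factor above $n^{3/4}$. Even on the Lindel\"of hypothesis our mean square estimates allow about $n/H^2$ exceptional blocks, so an exponent below $1/8$ would seem to need information of another kind.

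\medskip
\noindent{\it Notation.} We put $L=\log H$, and write $Y\lesssim Z$ if $Y\ll_\xi H^\xi Z$ for every $\xi>0$. Since $N\le H^4$, there are at most $6L$ levels, and the divisor function satisfies $\tau(m)\lesssim1$ for $m\le n^2$.

\section{Combinatorial Lemmas}

We begin with a standard consequence of Hall's marriage theorem. In a bipartite graph, let $\Gamma(\mathcal S)$ denote the set of neighbors of a set $\mathcal S$ of vertices.

\begin{lem}\label{lem:hall}
In any finite bipartite graph there is a set $\cB$ of left vertices, possibly empty, such that $|\Gamma(\cB)|\le|\cB|$ and the other left vertices can be matched to distinct right vertices outside $\Gamma(\cB)$.
\end{lem}

\begin{proof}
Choose $\cB$ to maximize $|\cB|-|\Gamma(\cB)|$. Comparison with the empty set gives $|\Gamma(\cB)|\le|\cB|$. If $\mathcal S$ is a set of left vertices disjoint from $\cB$, comparison with $\cB\cup\mathcal S$ gives $|\Gamma(\mathcal S)\setminus\Gamma(\cB)|\ge|\mathcal S|$. This is Hall's condition for the required matching.
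\end{proof}

We use the Lov\'asz local lemma in the following form. Suppose that each of finitely many events is determined by at most four members of a collection of independent random variables. Suppose also that, for each variable, the events involving it have probabilities summing to at most $1/16$. Then with positive probability none of the events occurs. This is \cite[Lemma 5.1.1]{AS}, with each event weighted by twice its probability.

The next lemma produces a multiplicative Sidon set from a condition on factorizations.

\begin{lem}\label{lem:local}
Fix $\eta,\gamma\in(0,1/2)$ and let $H$ be sufficiently large. For each level $T$, let $E_T$ be a set of integers of level $T$, and put
\[
\deg_T(m)=\#\{a\in E_T:m\mid a\}.
\]
Suppose that whenever $u,v$ are positive integers with $uv\in E_T$,
\begin{equation}\label{eq:dich}
\min\{\deg_T(u),\deg_T(v)\}\le H^{1-\gamma}\qquad\text{or}\qquad\deg_T(u)\deg_T(v)\le H^{3-\gamma}.
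\end{equation}
Let $\cB$ be a family of blocks, each having at most $H^{1-\eta}$ members outside $\bigcup_TE_T$. Then there is a multiplicative Sidon set consisting of one member of each block in $\cB$.
\end{lem}

\begin{proof}
We first separate the levels. Assign distinct primes $\ell_T\in[L^2,2L^2]$ to the levels $T$. Call an integer of level $T$ {\it marked} if it is divisible by $\ell_T$ but by none of the products $\ell_T\ell_{T'}$, where $T'=T$ is included. The number of marked integers in a block of level $T$ is at least
\[
\frac H{\ell_T}\Big(1-\frac{6L}{L^2}\Big)-6L-1\ge\frac H{3L^2}.
\]
So in each $I\in\cB$ we may fix a set $C_I$ of exactly $h=\lceil H/(4L^2)\rceil$ marked members of $\bigcup_TE_T$. Let $C$ be the union of the sets $C_I$. If $ab=cd$ with $a,b,c,d\in C$, then the exponents of the primes $\ell_T$ show that the levels of $a,b$ agree, in some order, with those of $c,d$.

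Say that $m$ is {\it light} at level $T$ if $\deg_T(m)\le H^{1-\gamma}$. We declare the following subsets of $C$ to be {\it bad}, the listed elements being distinct in each case:
\begin{enumerate}
\item[(i)] pairs $\{a,c\}$ with a common divisor that is light both at the level of $a$ and at the level of $c$;
\item[(ii)] triples $\{a,c,d\}$ with $a^2=cd$;
\item[(iii)] quadruples $\{a,b,c,d\}$ with $ab=cd$ that contain no bad pair.
\end{enumerate}
A nontrivial relation $ab=cd$ involves three or four distinct integers. Thus a subset of $C$ containing no bad set is a multiplicative Sidon set. We fix $x\in C$, of level $T$, and count the bad sets containing it.

(i) Choose the common divisor, then the level of the other element, and then that element. This gives at most $6L\tau(x)H^{1-\gamma}$ bad pairs.

(ii) At most $\tau(x^2)$ bad triples have $x=a$. Suppose instead that $x=c$, so that $a$ also has level $T$. Write $x=rk$, where $r=\prod_{p^e\|x}p^{\lceil e/2\rceil}$. Then $r\mid a$ and $k\mid r$. Since $\deg_T(r)\le\deg_T(k)$, either alternative in \eqref{eq:dich} gives $\deg_T(r)\le H^{3/2}$. As $a$ determines $d$, there are at most $\tau(x^2)+H^{3/2}$ bad triples in all.

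(iii) Label the elements so that $x=a$, so that $c$ has level $T$, and so that $b,d$ have a common level $T'$, possibly equal to $T$. Writing $a/c=d/b=u/w$ in lowest terms, we get
\[
a=uv,\qquad c=wv,\qquad d=uz,\qquad b=wz
\]
for some positive integers $v,z$. Fix $T'$ and $u$, and hence $v$, in one of at most $6L\tau(x)$ ways. None of the pairs $\{a,c\}$, $\{b,d\}$, $\{a,d\}$ is bad. Therefore $v$ is not light at level $T$, $z$ is not light at level $T'$, and
\[
\max\{\deg_T(u),\deg_{T'}(u)\}>H^{1-\gamma}.
\]

Suppose that $\deg_T(u)\ge\deg_{T'}(u)$. Then neither $u$ nor $v$ is light at level $T$. By \eqref{eq:dich} for $a=uv$, the number of choices for $(d,c)$ is at most
\[
\deg_{T'}(u)\deg_T(v)\le\deg_T(u)\deg_T(v)\le H^{3-\gamma},
\]
and these determine $b$.

Suppose that $\deg_T(u)<\deg_{T'}(u)$. Then neither $u$ nor $z$ is light at level $T'$. There are at most $\deg_{T'}(u)$ choices for $d$. For each of them, \eqref{eq:dich} for $d=uz$ leaves at most $\deg_{T'}(z)\le H^{3-\gamma}/\deg_{T'}(u)$ choices for $b$, and then $c$ is determined. Altogether, at most $6L\tau(x)H^{3-\gamma}$ bad quadruples contain $x$.

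Now choose one member of each $C_I$ uniformly and independently at random. A bad set of size $j$ is chosen with probability at most $h^{-j}$. For each $I$, these probabilities summed over the bad sets meeting $C_I$ come to
\[
\lesssim\frac{H^{1-\gamma}}h+\frac{H^{3/2}}{h^2}+\frac{H^{3-\gamma}}{h^3}\lesssim H^{-\gamma}.
\]
This is below $1/16$ for large $H$, so the local lemma gives a choice containing no bad set.
\end{proof}

\section{Analytic Lemmas}

In this section $V$ is a positive integer, $\cQ$ is a nonempty set of integers in $[V,2V)$, and
\[
Q(s)=\sum_{q\in\cQ}q^{-s},\qquad G=Q(1)\le\frac{|\cQ|}V.
\]
We put
\[
(\alpha,\beta)=(0,0)\ \text{ in Case L},\qquad(\alpha,\beta)=\Big(\frac14,\frac{13}{42}\Big)\ \text{ in Case U}.
\]

We list the known estimates that we need. They hold for all $T\ge1$ and $\xi>0$, with constants depending on $\xi$. First,
\begin{equation}\label{eq:zeta}
\max_{|t|\le T}|\zeta(\tfrac12+it)|^2\ll T^{\beta+\xi},\qquad\int_{-T}^T|\zeta(\tfrac12+it)|^4\,dt\ll T^{1+\xi}.
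\end{equation}
The first bound is our hypothesis in Case L and is Bourgain's theorem \cite{B} in Case U. The second is the classical fourth moment estimate \cite[Chapter VII]{T}.

Next, suppose that $|Q(\frac12+it)|\ge W>0$ at $J$ points of $[-T,T]$ spaced at least $1$ apart. Then
\begin{align}
J&\ll(TV)^\xi\big(GVW^{-2}+TGW^{-2}\big),\label{eq:mv}\\
J&\ll(TV)^\xi\big(GVW^{-2}+TG^3VW^{-6}\big),\label{eq:hux}\\
J&\ll(TV)^\xi\big(VW^{-2}+(V^{8/5}+TV^{2/5})W^{-4}\big).\label{eq:gm}
\end{align}
Here \eqref{eq:mv} is the discrete mean value theorem \cite[Theorem 9.4]{IK}, and \eqref{eq:hux} is Huxley's large values theorem \cite[Corollary 9.9]{IK}. The estimate \eqref{eq:gm} is due to Guth and Maynard \cite[Theorem 1.1]{GM}. They show that a sum $\sum_{V\le m\le2V}b_mm^{it}$ with $|b_m|\le1$ has modulus at least $Y$ at no more than
\[
T^{o(1)}\big(V^2Y^{-2}+V^{18/5}Y^{-4}+TV^{12/5}Y^{-4}\big)
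\]
such points. We take $b_m=(V/m)^{1/2}$ for $m\in\cQ$, $b_m=0$ otherwise, and $Y=WV^{1/2}$. (For $V\ge T$, \eqref{eq:gm} already follows from \eqref{eq:mv}.)

\begin{lem}\label{lem:mean}
For $T\ge1$ let $M(T)=\int_{-T}^T|\zeta(\frac12+it)Q(\frac12+it)|^2\,dt$. For every $\xi>0$,
\begin{equation}\label{eq:M1}
M(T)\ll_\xi(TV)^\xi|\cQ|\big(TV^{\alpha-1}+T^\beta\big).
\end{equation}
In Case U we also have
\begin{equation}\label{eq:M2}
M(T)\ll_\xi(TV)^\xi\big(TV^{1/5}+T^{1/2}V^{4/5}+T^\beta V\big).
\end{equation}
\end{lem}

\begin{proof}
In Case L, \eqref{eq:M1} follows from \eqref{eq:zeta} and the mean value theorem \cite[Theorem 9.1]{IK}, which gives $\int_{-T}^T|Q(\frac12+it)|^2\,dt\ll(T+V)G$.

Now assume we are in Case U. We suppress factors $(TV)^\xi$. By \eqref{eq:zeta} and the Cauchy--Schwarz inequality, the values of $t$ with $|Q(\frac12+it)|\le V^{-1/2}$ contribute $O(T/V)$, which is acceptable in both bounds. Since $|Q(\frac12+it)|\le V^{1/2}$, the remaining values are covered by $O(\log2V)$ sets
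\[
S_W=\{t\in[-T,T]:W<|Q(\tfrac12+it)|\le2W\}.
\]
The measure of $S_W$ is at most twice the size of a maximal $1$-spaced subset, so it obeys each of the bounds \eqref{eq:mv}--\eqref{eq:gm}.

Suppose that this measure is $O(AW^{-2}+BW^{-4})$. Split $S_W$ into two parts, of measures $O(AW^{-2})$ and $O(BW^{-4})$. Use the pointwise bound in \eqref{eq:zeta} on the first part, and Cauchy--Schwarz with the fourth moment on the second. We obtain
\begin{equation}\label{eq:AB}
\int_{S_W}|\zeta(\tfrac12+it)Q(\tfrac12+it)|^2\,dt\ll AT^\beta+(BT)^{1/2}.
\end{equation}
The geometric mean of the last terms in \eqref{eq:mv} and \eqref{eq:hux} is $TG^2V^{1/2}W^{-4}$. So we may take $A=GV$ and $B=TG^2V^{1/2}$ in \eqref{eq:AB}, which yields \eqref{eq:M1}. By \eqref{eq:gm} we may also take $A=V$ and $B=V^{8/5}+TV^{2/5}$, which yields \eqref{eq:M2}.
\end{proof}

We pass to short intervals by the usual Plancherel argument. Let $\nu(a)$ be the number of divisors of $a$ in $\cQ$. For $\kappa>0$ and $y>0$ put
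\[
F_\kappa(y)=\sum_{y<a\le e^\kappa y}\nu(a)-(e^\kappa-1)yG.
\]

\begin{lem}\label{lem:var}
Let $T$ be a level, and suppose that $0<\kappa\le3/T$ and $V\le H^5$. Then
\begin{equation}\label{eq:V1}
\int_0^{2TH}F_\kappa(y)^2\,dy\lesssim H^2|\cQ|\big(TV^{\alpha-1}+T^\beta\big).
\end{equation}
In Case U we also have
\begin{equation}\label{eq:V2}
\int_0^{2TH}F_\kappa(y)^2\,dy\lesssim H^2\big(TV^{1/5}+T^{1/2}V^{4/5}+T^\beta V\big).
\end{equation}
\end{lem}

\begin{proof}
In terms of fractional parts,
\[
F_\kappa(y)=\sum_{q\in\cQ}\big(\{y/q\}-\{e^\kappa y/q\}\big).
\]
In particular $F_\kappa$ is bounded, and is linear near $0$. For $0<\operatorname{Re}s<1$ we have $\int_0^\infty\{y\}y^{-s-1}\,dy=-\zeta(s)/s$, see \cite[\S2.1]{T}. Hence
\[
\int_0^\infty F_\kappa(y)y^{-s-1}\,dy=\zeta(s)Q(s)\frac{e^{\kappa s}-1}s.
\]
At $s=\frac12+it$ the last factor is $O(1/(T+|t|))$. By Plancherel's theorem,
\[
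\int_0^{2TH}F_\kappa(y)^2\,dy\le4T^2H^2\int_0^\infty F_\kappa(y)^2\frac{dy}{y^2}\ll H^2\sum_{j\ge0}4^{-j}M(2^jT).
\]
Both claims now follow from Lemma \ref{lem:mean}.
\end{proof}

\section{Proof of Proposition \ref{prop:match}}

Join each block to every prime in $(\sqrt n,n]$ that divides one of its members, and apply Lemma \ref{lem:hall} with the blocks as left vertices. We obtain a family $\cB$ with $|\Gamma(\cB)|\le|\cB|$, together with primes $p_I$ as required. It remains to show that $\cB$ is sparse.

Put $R=|\cB|$. Let $V$ be the least power of $2$ exceeding $\max\{\sqrt n,RL^2\}$, so that $V\le H^5$ and
\begin{equation}\label{eq:Vsize}
V\lesssim\sqrt n+R.
\end{equation}
Let $\cQ$ be the set of primes in $[V,2V)$ that are not in $\Gamma(\cB)$. Since $|\Gamma(\cB)|\le V/L^2$, the prime number theorem gives $G\gg1/L$. By construction, $\nu$ vanishes on every block of $\cB$.

Let $(x,x+H]$ be a block of level $T$ in $\cB$, and take $\kappa=1/(8T)$. For $x\le y\le x+H/2$ we have $TH\le y\le2TH$, and so
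\[
H/8\le(e^\kappa-1)y\le H/2.
\]
Thus $(y,e^\kappa y]\subset(x,x+H]$ and $|F_\kappa(y)|\ge HG/8\gg H/L$. These ranges of $y$ are disjoint for different blocks, so that
\begin{equation}\label{eq:RT}
R_T\ll\frac{L^2}{H^3}\int_0^{2TH}F_\kappa(y)^2\,dy.
\end{equation}
We use this inequality twice, first to bound $R$ and hence $V$, and then at each level separately.

\subsection{The conditional case, $N\le H^{4-\varepsilon}$}

By \eqref{eq:RT} and \eqref{eq:V1}, with $|\cQ|\le V$,
\begin{equation}\label{eq:RTL}
R_T\lesssim(T+V)/H.
\end{equation}
Summing over the levels and using \eqref{eq:Vsize} gives $R\lesssim(N+\sqrt n+R)/H$. The last term may be absorbed into the left side. Since $\sqrt n\le H^{5/2}$, we get $R\lesssim H^{3-\varepsilon}$ and then $V\lesssim H^{3-\varepsilon}$.

If $T\ge H^{3-\varepsilon}$, then \eqref{eq:RTL} and $T\le H^{4-\varepsilon}$ give
\[
R_T\lesssim T/H\le H^{1-\varepsilon/2}T^{1/2}.
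\]
If $T<H^{3-\varepsilon}$, then \eqref{eq:RTL} gives $R_T\lesssim H^{2-\varepsilon}$. Taking the geometric mean with the trivial bound $R_T\le T$, we again have $R_T\lesssim H^{1-\varepsilon/2}T^{1/2}$. As $\delta<\varepsilon/2$, the family $\cB$ is sparse.

\subsection{The unconditional case, $N\le H^{55/19-\varepsilon}$}

By \eqref{eq:RT} and \eqref{eq:V2},
\begin{equation}\label{eq:RTU}
R_T\lesssim H^{-1}\big(TV^{1/5}+T^{1/2}V^{4/5}+T^{13/42}V\big).
\end{equation}
We claim that
\begin{equation}\label{eq:Rtotal}
R\lesssim H^{45/19-\varepsilon}.
\end{equation}
Since $\sqrt n\le H^{37/19}$, we may assume that $R\ge\sqrt n$, so that $V\lesssim R$. Summing \eqref{eq:RTU} over the levels gives
\[
R\lesssim H^{-1}\big(NR^{1/5}+N^{1/2}R^{4/5}+N^{13/42}R\big).
\]
We have $N^{13/42}\le H^{715/798}\le H^{9/10}$, so the last term may be absorbed. Therefore
\[
R\lesssim(N/H)^{5/4}+(N^{1/2}/H)^5\le H^{45/19-5\varepsilon/4}+H^{85/38},
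\]
which proves \eqref{eq:Rtotal}. This gives the second condition in \eqref{eq:sparse}. It also shows, by \eqref{eq:Vsize}, that $V\le H^{45/19}$ for large $H$.

Inserting this bound for $V$ in \eqref{eq:RTU}, and using $T\le H^{55/19}$ in the first term, we find that
\[
\frac{R_T}{HT^{1/2}}\lesssim H^{-3/38}+H^{-2/19}+H^{7/19}T^{-4/21}.
\]
If $T\ge H^{1.97}$, the right side is $O(H^{-1/200})$, because $1.97\cdot\frac4{21}-\frac7{19}>0.006$. If $T<H^{1.97}$, the trivial bound $R_T\le T$ gives $R_T/(HT^{1/2})\le H^{-0.015}$. As $\delta\le1/300$, the first condition in \eqref{eq:sparse} holds as well. This completes the proof of Proposition \ref{prop:match}.\qed

\section{Proof of Proposition \ref{prop:sparse}}

Let $\cB$ be sparse. We shall construct sets $E_T$ that satisfy the hypotheses of Lemma \ref{lem:local} with
\[
\eta=\delta/12,\qquad\gamma=\delta/3.
\]
Each level may be treated by itself, so fix a level $T$. Let $\cB_T$ be the family of blocks of level $T$ in $\cB$. If it is empty we take $E_T=\emptyset$, so assume it is not. Define
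\[
D(m)=\frac{HR_T}m+Tm^{\alpha-1}+T^\beta.
\]
The first term is the expected number of multiples of $m$ in the blocks of $\cB_T$. Note that $D$ is decreasing and that $D(2m)\ge D(m)/2$.

\subsection{Removing popular divisors}

\begin{lem}\label{lem:prune}
There is a set $E_T$, obtained from the union of the blocks in $\cB_T$ by deleting at most $H^{1-\eta}$ members of each block, such that
\[
\deg_T(m)\le H^{3\eta}D(m)\qquad\text{for all }m\ge1.
\]
\end{lem}

\begin{proof}
Let $\cB'$ be any nonempty subfamily of $\cB_T$, and let $E'$ be the union of its blocks. Call $m$ {\it popular} for $\cB'$ if it has more than $H^{2\eta}D(m)$ multiples in $E'$. We first show that
\begin{equation}\label{eq:few}
\#\{a\in E':a\text{ has a popular divisor}\}\lesssim|\cB'|H^{1-2\eta}.
\end{equation}

Let $V\le n$ be a power of $2$ for which the set $\cQ$ of popular integers in $[V,2V)$ is nonempty. Put $S=\sum_{a\in E'}\nu(a)$. By the definition of popularity,
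\begin{equation}\label{eq:popular}
|\cQ|D(V)\le2H^{-2\eta}S.
\end{equation}
Take $\kappa=3/T$. If $(x,x+H]$ is a block of $\cB'$ and $x-H/2\le y\le x$, then $TH/2\le y\le2TH$, so that
\[
3H/2\le(e^\kappa-1)y\ll H.
\]
Thus $(y,e^\kappa y]$ contains the block, and
\[
\sum_{x<a\le x+H}\nu(a)\le|F_\kappa(y)|+O(H|\cQ|/V).
\]
Average this over $y$ and sum over the blocks of $\cB'$. The ranges of $y$ are disjoint and have total length $|\cB'|H/2$. By Cauchy--Schwarz and \eqref{eq:V1},
\begin{align*}
S&\ll\frac{HR_T|\cQ|}V+\Big(\frac{|\cB'|}H\int_0^{2TH}F_\kappa(y)^2\,dy\Big)^{1/2}\\
&\lesssim|\cQ|D(V)+\big(|\cB'|H\,|\cQ|D(V)\big)^{1/2}.
\end{align*}
With \eqref{eq:popular} this becomes
\[
S\lesssim H^{-2\eta}S+\big(|\cB'|H^{1-2\eta}S\big)^{1/2},
\]
and so $S\lesssim|\cB'|H^{1-2\eta}$. Summing over the $O(L)$ values of $V$ proves \eqref{eq:few}.

The estimate \eqref{eq:few} is uniform in $\cB'$. Hence, for large $H$, at least half of the blocks of $\cB'$ contain at most $H^{1-\eta}$ integers with a popular divisor. Delete those integers from those blocks, and put the remaining members of those blocks into $E_T$. Every $m$ has at most $H^{2\eta}D(m)$ multiples among the integers just added, since a popular $m$ has none.

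We perform this step first with $\cB'=\cB_T$, then with the family of blocks not yet treated, and so on. After at most $1+\log_2R_T\le H^\eta$ steps every block has been treated. Adding the bounds from the individual steps gives the lemma.
\end{proof}

\subsection{Complementary divisors}

It remains to verify \eqref{eq:dich}. This is where we use that $\cB$ is sparse.

\begin{lem}\label{lem:product}
If $u,v$ are positive integers with $uv>TH$, then either $\min\{D(u),D(v)\}\le H^{1-\delta}$ or $D(u)D(v)\ll H^{3-\delta}$.
\end{lem}

\begin{proof}
Suppose that $D(u)$ and $D(v)$ both exceed $H^{1-\delta}$. In both Case L and Case U we have $T^\beta\le H^{9/10}\le H^{1-\delta}/3$. So each $m\in\{u,v\}$ satisfies at least one of
\[
\text{(a)}\quad D(m)\le3HR_T/m,\qquad\qquad\text{(b)}\quad D(m)\le3Tm^{\alpha-1}.
\]

If $u$ and $v$ both satisfy (a), then by \eqref{eq:sparse},
\[
D(u)D(v)\le9HR_T^2/T\le9H^{3-2\delta}.
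\]

If both satisfy (b), then
\[
D(u)D(v)\le9T^2(TH)^{\alpha-1}=9T^{1+\alpha}H^{\alpha-1}.
\]
This is at most $9H^{3-\varepsilon}$ in Case L, and at most $9H^{3-5/38}$ in Case U.

Otherwise we may assume that $u$ satisfies (a) and $v$ satisfies (b). Then
\[
D(u)D(v)\le\frac{9HR_TTv^\alpha}{uv}\le9R_Tv^\alpha.
\]
In Case L we have $\alpha=0$ and $R_T\le H^{1-\delta}T^{1/2}\le H^{3-\delta}$, as required. In Case U, (b) and the assumption $D(v)>H^{1-\delta}$ give
\[
v^{3/4}\le3TH^{\delta-1}\le3H^{36/19}.
\]
Hence $v^{1/4}\ll H^{12/19}$, and by \eqref{eq:sparse},
\[
R_Tv^{1/4}\ll H^{45/19-\delta}H^{12/19}=H^{3-\delta}.\qedhere
\]
\end{proof}

Now let $uv\in E_T$, so that $uv>TH$. Since $3\eta=\delta/4$, Lemmas \ref{lem:prune} and \ref{lem:product} show that
\[
\min\{\deg_T(u),\deg_T(v)\}\le H^{1-3\delta/4}\qquad\text{or}\qquad\deg_T(u)\deg_T(v)\ll H^{3-\delta/2}.
\]
For large $H$ this implies \eqref{eq:dich} with $\gamma=\delta/3$. Lemma \ref{lem:local} now gives Proposition \ref{prop:sparse}, and with it Theorems \ref{thm:L} and \ref{thm:U}.\qed

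\end{document}
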